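\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Thom classes, Wu's formula and GKM manifolds in dimension $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Thom classes and Wu's formula, we give a short proof of a theorem of Goertsches, Konstantis and Zoller: under the usual condition on the isotropy groups, the graph of an integer GKM manifold determines its cohomology ring and characteristic classes, and hence, for simply-connected $6$-manifolds, its diffeomorphism type. The proof needs neither the localization theorem nor the Chang--Skjelbred lemma, and no Stiefel--Whitney class has to be computed.
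\end{abstract}

\section{Introduction}

Goresky, Kottwitz and MacPherson \cite{GKM} showed that the equivariant cohomology of many torus actions can be read off from a labelled graph. Goertsches, Konstantis and Zoller \cite[Theorem 3.1]{GKZ} found that for simply-connected $6$-manifolds this graph even determines the diffeomorphism type. They concluded that the Hamiltonian non-K\"ahler actions of Tolman \cite{Tolman} and Woodward \cite{Woodward} both live on the Eschenburg flag manifold.

In view of the classification of $6$-manifolds by Wall \cite{Wall}, Jupp \cite{Jupp} and \v Zubr \cite{Zubr}, the problem is to recover the integer cohomology ring and the characteristic classes from the graph. For the ring, \cite{GKZ} quotes the integral Chang--Skjelbred lemma of Franz and Puppe \cite{FP}. Another approach to that lemma, through the localization theorem, is \cite[Theorem 7.3.4]{AF}. For the characteristic classes, \cite{GKZ} restricts to the fixed points. With $\ZZ_2$ coefficients this restriction is not injective if some weight is divisible by $2$, so the argument for the Stiefel--Whitney classes has a gap. It was noticed by Wiemeler and closed in a second paper \cite{GKZSW}. There the localization theorem is used to embed the mod $2$ equivariant cohomology into an enlarged graph cohomology, in which the equivariant Stiefel--Whitney class is then computed.

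In this paper we prove the whole theorem, even weights included, from a single statement: restriction identifies the integer equivariant cohomology of the manifold with the even part of that of its one-skeleton (Proposition \ref{prop:restriction}). This form of the GKM theorem has a direct proof. At any one prime of $H^*(BT)$ the graph falls apart into isolated vertices and isolated edges, and on each of these a class can be written down in terms of Thom classes. The Stiefel--Whitney classes then need no calculation. The isomorphism of cohomology rings comes from a homeomorphism of one-skeleta, so it commutes with Steenrod squares, and Wu's formula applies. Up to this point only textbook algebraic topology is used. For the final step in dimension $6$ we quote the same nonequivariant classification results as \cite{GKZ}.

Several ingredients have precedents. Excluding one prime at a time from the denominators of coordinates in a basis is the classical strategy for the Chang--Skjelbred lemma \cite{CS}, \cite[Chapter 7]{AF}, and our argument for injectivity is close to that of \cite[Section 5.1]{AF}. Thom classes of vertices and edges appear in \cite{GZ}, and serve in \cite[Section 2]{GKZCorr} as rational generators in degree $4$ for $3$-valent graphs. The role of coprime weights is known from \cite[Lemma 6.1]{GW}, see also \cite[Section 4]{Zoller}, and mod $2$ injectivity of the restriction to the one-skeleton is contained in \cite[Lemma 3.1]{GKZSW}. None of these results is assumed below. What we add is the use of Thom classes in place of localization in the proof of surjectivity, and of Wu's formula in place of the computations in \cite{GKZSW}.

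\section{Preliminaries}

Manifolds are smooth, closed and connected, and coefficients are in $\ZZ$ unless indicated. Let $T$ be a compact torus of dimension $k$. For a $T$-space $X$, the ring $H^*_T(X)=H^*(ET\times_TX)$ is an algebra over the factorial ring $R=H^*(BT)=\ZZ[u_1,\ldots,u_k]$. We identify a weight $\alpha$ of $T$ with the Euler class in $H^2(BT)$ of the corresponding representation $\CC_\alpha$. The restriction of $f\in H^*_T(X)$ to a fixed point $x$ is written $f(x)\in R$.

By a \emph{GKM manifold} we mean an orientable $T$-manifold $M$ with $H^\odd(M)=0$ whose fixed point set $V$ is finite and whose \emph{one-skeleton} $M_1=\{z\in M\mid\dim T\cdot z\leq1\}$ is a finite union of invariant two-spheres. We recall the elementary geometry of this situation, see \cite[Section 2.1]{GKZSurvey}. Each sphere is a copy of $\CC_\alpha\cup\{\infty\}$ for a weight $\alpha\neq0$, unique up to sign, and either of its two fixed points can serve as the origin. Different spheres meet only in fixed points. The \emph{GKM graph} $\Gamma_M$ has vertex set $V$ and an edge with label $\pm\alpha$ for each sphere. The labels at a vertex $x$ are pairwise linearly independent, and $T_xM$ is the sum of the corresponding $\CC_\alpha$. An invariant almost complex structure singles out a sign for each weight at each vertex, which gives the \emph{signed} GKM graph. An \emph{isomorphism} of (signed) GKM graphs is an isomorphism of graphs together with an automorphism of $T$ under which the (signed) labels correspond.

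The hypothesis on the isotropy groups in \cite{GKZ} is the following.
\begin{equation}\tag{$*$}\label{eq:isotropy}
\text{The isotropy group of each point of $M\setminus M_1$ lies in a proper subtorus of $T$.}
\end{equation}
We use it only through the next lemma, which is the easy half of \cite[Proposition 2.8]{GKZSW}.

\begin{lem}\label{lem:coprime}
If \eqref{eq:isotropy} holds, the weights at each fixed point are pairwise coprime in $R$.
\end{lem}
\begin{proof}
Two weights $\alpha,\beta$ at $x$ are linearly independent, so a common prime factor is, up to sign, a prime number $\ell$. The group $\{t\in T\mid t^\ell=1\}\cong(\ZZ/\ell)^k$ then acts trivially on $\CC_\alpha\oplus\CC_\beta\subset T_xM$, and hence fixes a point near $x$ with two-dimensional orbit. But this group does not embed into a torus of dimension less than $k$.
\end{proof}

We need two standard facts about a GKM manifold $M$. First, $H^*(M)$ is free abelian by Poincar\'e duality and universal coefficients. Its rank is $\chi(M)$, which equals $|V|$ by the Poincar\'e--Hopf theorem for a generic fundamental vector field. The Serre spectral sequence of $M\to ET\times_TM\to BT$ collapses for degree reasons. By Leray--Hirsch, $H_T^*(M)$ is therefore a free $R$-module of rank $|V|$, concentrated in even degrees, and restriction to the fiber gives
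\begin{equation}\label{eq:fiber}
H^*(M)=H_T^*(M)/R^{>0}H_T^*(M).
\end{equation}
As there is no torsion, $H^*(M;\ZZ_2)=H^*(M)\otimes\ZZ_2$ and $H_T^*(M;\ZZ_2)=H_T^*(M)\otimes\ZZ_2$.

Second, let $Z\subset M$ be a fixed point or one of the spheres, with normal bundle $\nu$. The bundle $ET\times_T\nu$ has simply-connected base, so we may orient it. Its Thom class lies in $H_T^*(M,M\setminus Z)$, and we denote the image in $H_T^*(M)$ by $\tau_Z$. A Thom class restricts to the Euler class on the zero section, so for $x\in V$ we have
\begin{equation}\label{eq:thom}
\tau_Z(x)=\begin{cases}\pm\text{(product of the weights of $T_xM/T_xZ$)}&\text{if }x\in Z,\\0&\text{if }x\notin Z.\end{cases}
\end{equation}

\section{Topological invariants and diffeomorphism type via the one-skeleton}

This section contains the proof of \cite[Theorem 3.1]{GKZ}, which reads as follows.

\begin{thm}\label{thm:main}
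Let $M$ and $N$ be GKM manifolds for the torus $T$ that satisfy \eqref{eq:isotropy}, or just the conclusion of Lemma \ref{lem:coprime}. Let $\varphi\colon\Gamma_M\to\Gamma_N$ be an isomorphism of GKM graphs.
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ induces an isomorphism of graded rings $\Phi\colon H^*(N)\to H^*(M)$ that preserves the Pontrjagin classes and whose reduction mod $2$ preserves the Stiefel--Whitney classes.
\item If $M$ and $N$ are simply-connected and of dimension $6$, then $\Phi=F^*$ for a diffeomorphism $F\colon M\to N$.
\item If $M$ and $N$ carry invariant almost complex structures $J_M$ and $J_N$, and $\varphi$ is an isomorphism of signed graphs, then $\Phi$ preserves the Chern classes. In the situation of (b), $F^*J_N$ is moreover homotopic to $J_M$.
\end{enumerate}
\end{thm}

For a Hamiltonian action with finitely many fixed points, a generic component of the momentum map is a Morse function with only even indices. The manifold is then simply-connected and has no odd cohomology. Since linearly independent primitive weights are coprime, we obtain:

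\begin{cor}\label{cor:hamiltonian}
For a Hamiltonian GKM action with primitive weights on a symplectic $6$-manifold, the signed graph determines the diffeomorphism type together with the homotopy class of a compatible almost complex structure.
\end{cor}

We first work in arbitrary dimension, with $M$ as in the theorem, and begin with a well-known observation on graphs of spheres.

\begin{lem}\label{lem:skeleton}
The restriction $H_T^\ev(M_1)\to H_T^*(V)=R^V$ is injective. If an edge with label $\pm\alpha$ joins $x$ and $y$, then $f(x)\equiv f(y)\bmod\alpha$ for all $f\in H_T^\ev(M_1)$.
\end{lem}
\begin{proof}
The equator $O$ of the corresponding sphere is the unit circle in $\CC_\alpha$, so $H_T^*(O)=R/(\alpha)$ by the Gysin sequence. Thus $H_T^*(M_1,V)\cong\bigoplus_OH_T^{*-1}(O)$ vanishes in even degrees, which gives injectivity. The inclusion of $O$ is equivariantly homotopic to the constant maps with values $x$ and $y$. Hence $f(x)$ and $f(y)$ both reduce to $f|_O\in R/(\alpha)$.
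\end{proof}

\begin{prop}\label{prop:restriction}
The restriction $\rho_M\colon H_T^*(M)\to H_T^\ev(M_1)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $K$ be the fraction field of $R$ and $b_1,\ldots,b_{|V|}$ an $R$-basis of $H_T^*(M)$. By \eqref{eq:thom}, the restrictions to $V$ of the classes $\tau_x$, $x\in V$, span $K^V$. So the restrictions of the $b_i$ span $K^V$ as well, and by counting they form a basis. In particular $\rho_M$ is injective, and by Lemma \ref{lem:skeleton} we may regard
\[
H_T^*(M)\subset H_T^\ev(M_1)\subset K^V.
\]
Write a given $f\in H_T^\ev(M_1)$ as $\sum\lambda_ib_i$ with $\lambda_i\in K$. For a prime element $\pi\in R$, let $R_{(\pi)}\subset K$ be the ring of fractions with denominator not divisible by $\pi$. We claim that $f$ is an $R_{(\pi)}$-linear combination of Thom classes. As Thom classes are $R$-linear combinations of the $b_i$, this gives $\lambda_i\in\bigcap_\pi R_{(\pi)}=R$ and finishes the proof.

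By coprimality, no two edges whose labels are divisible by $\pi$ share a vertex. Thus $V$ is partitioned into the pairs of endpoints of these edges and the remaining single vertices. It suffices to find, for each part, a combination that agrees with $f$ on this part and vanishes on the rest of $V$.

For a single vertex $x$, the element $\tau_x(x)$ is not divisible by $\pi$, and we take $\frac{f(x)}{\tau_x(x)}\tau_x$.

For a pair $\{x,y\}$, let $S$ be the sphere joining them whose label $\pm\alpha$ is divisible by $\pi$. By \eqref{eq:thom}, neither $\tau_S(x)$ nor $\tau_S(y)$ is divisible by $\pi$, and we can choose the sign of $\alpha$ so that $\tau_y(y)=\alpha\,\tau_S(y)$. Lemma \ref{lem:skeleton}, applied to $f$ and to $\tau_S$, shows that $\tau_S(x)f(y)-f(x)\tau_S(y)=\alpha g$ for some $g\in R$. Then
\[
\frac{f(x)}{\tau_S(x)}\,\tau_S+\frac{g}{\tau_S(x)\tau_S(y)}\,\tau_y
\]
has the value $f(x)$ at $x$, the value $f(y)$ at $y$, and vanishes at all other vertices.
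\end{proof}

Now consider $\varphi$. After composing the action on $N$ with an automorphism of $T$, which does not affect the hypotheses, we may assume that $\varphi$ preserves the labels. Sphere by sphere, $\varphi$ then lifts to an equivariant homeomorphism $h\colon M_1\to N_1$. By Proposition \ref{prop:restriction} there is a unique isomorphism of graded $R$-algebras $\Phi_T\colon H_T^*(N)\to H_T^*(M)$ with
\begin{equation}\label{eq:Phi}
\rho_M\circ\Phi_T=h^*\circ\rho_N,
\end{equation}
and by \eqref{eq:fiber} it descends to an isomorphism $\Phi\colon H^*(N)\to H^*(M)$. We have $(\Phi_Tf)(x)=f(\varphi(x))$ for $x\in V$. So $\Phi$ does not depend on $h$, and it is the isomorphism considered in \cite{GKZ}.

\begin{prop}\label{prop:classes}
The isomorphism $\Phi$ preserves the Pontrjagin and Stiefel--Whitney classes, and in the signed case also the Chern classes.
\end{prop}
\begin{proof}
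For the integral classes we argue as in \cite{GKZ}. The Pontrjagin classes of $ET\times_TTM$ restrict to those of $M$ on the fiber, and their values at $x\in V$ depend only on the representation $T_xM\cong T_{\varphi(x)}N$. As elements of $H_T^*(M)$ are determined by their values on $V$, these classes are the images under $\Phi_T$ of the corresponding classes for $N$. In the signed case $T_xM\cong T_{\varphi(x)}N$ as complex representations, and the same argument applies to the Chern classes.

For the Stiefel--Whitney classes, note that $\rho_M$ remains injective with $\ZZ_2$ coefficients. Indeed, it is the composition
\[
H_T^*(M;\ZZ_2)=H_T^*(M)\otimes\ZZ_2\xrightarrow{\ \cong\ }H_T^\ev(M_1)\otimes\ZZ_2\longrightarrow H_T^*(M_1;\ZZ_2),
\]
whose last map is injective by the Bockstein sequence. Equation \eqref{eq:Phi} also holds mod $2$, and $\rho_M$, $\rho_N$ and $h^*$ commute with the total Steenrod square $\Sq$ because they are induced by continuous maps. By injectivity of $\rho_M$, so does $\Phi_T$. Since restriction to the fiber is surjective, so does $\Phi$.

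Wu's formula \cite[Theorem 11.14]{MS} says that $w(M)=\Sq(v(M))$, where $v_i(M)\in H^i(M;\ZZ_2)$ is the unique class with $v_i(M)\,a=\Sq^ia$ for all $a\in H^{\dim M-i}(M;\ZZ_2)$. An isomorphism of graded rings that commutes with $\Sq$ therefore maps $v(N)$ to $v(M)$, and $w(N)$ to $w(M)$.
\end{proof}

\begin{rem}
The one-skeleton cannot be replaced by $V$ in the mod $2$ argument. If $S^1$ rotates $S^2$ at double speed, the Thom class of a pole is nonzero mod $2$, while its values $\pm2u_1$ and $0$ are even.
\end{rem}

We have proved (a) and the first assertion of (c). In dimension $6$ we use the following classical results, in which no group action occurs. For (i) see \cite{Wall}, \cite[Theorem 1]{Jupp} and \cite[Theorem 3]{Zubr}, and for (ii) see \cite[Theorem 9]{Wall}.

\begin{thm}[Wall, Jupp, \v Zubr]\label{thm:WJZ}
Let $M$ and $N$ be closed, oriented, simply-connected smooth $6$-manifolds with vanishing odd integer cohomology.
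\begin{enumerate}[label=(\roman*)]
\item Let $\theta\colon H^2(N)\to H^2(M)$ be an isomorphism whose reduction mod $2$ maps $w_2(N)$ to $w_2(M)$, and such that for all $a,b,c\in H^2(N)$
\[
\langle\theta(a)\theta(b)\theta(c),[M]\rangle=\langle abc,[N]\rangle,\qquad
\langle p_1(M)\theta(a),[M]\rangle=\langle p_1(N)a,[N]\rangle.
\]
Then $\theta$ is induced by an orientation-preserving diffeomorphism $M\to N$.
\item Two almost complex structures on $M$ that induce the given orientation and have the same first Chern class are homotopic.
\end{enumerate}
\end{thm}

To prove (b), orient $M$ and $N$ so that $\Phi$ matches the positive generators of $H^6$. By (a), the restriction of $\Phi$ to $H^2(N)$ satisfies the assumptions of (i). The resulting diffeomorphism $F$ induces $\Phi$ in degrees $0$, $2$ and $6$. It does so in degree $4$ as well, because the cup product pairing of $H^2$ and $H^4$ is perfect.

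In the situation of (c), orient $M$ and $N$ by $J_M$ and $J_N$, and let $F$ be any diffeomorphism inducing $\Phi$. On both manifolds $c_3$ evaluates to the Euler characteristic $|V|>0$. Since $F^*c_3(N)=c_3(M)$, the map $F$ preserves the orientations. Since also $F^*c_1(N)=c_1(M)$, part (ii) shows that $F^*J_N$ is homotopic to $J_M$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{The examples of Tolman, Woodward, and Eschenburg}

As an illustration we recall the application made in \cite{GKZ}. Tolman's and Woodward's examples and the Eschenburg flag $\SU(3)//T^2$ are $6$-dimensional Hamiltonian GKM $T^2$-manifolds, whose graphs we take from \cite[Section 4]{GKZ}. In each case the vertices can be placed in the plane as follows.
\[
\begin{array}{l|cccccc}
&x_1&x_2&x_3&x_4&x_5&x_6\\\hline
\text{Tolman, Woodward}&(4,0)&(1,1)&(0,3)&(0,0)&(2,1)&(1,3)\\
\text{Eschenburg}&(-2,1)&(1,-1)&(2,0)&(2,-3)&(0,0)&(1,1)
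\end{array}
\]
Each of $x_1,x_2,x_3$ is joined to each of $x_4,x_5,x_6$, and the weights at a vertex are the primitive vectors pointing towards its neighbours. The map $(s,t)\mapsto(2-s,s+t-3)$ carries the first row to the second, and its linear part is invertible over $\ZZ$. So the signed graphs are isomorphic. By Corollary \ref{cor:hamiltonian} the three manifolds are diffeomorphic, compatibly with the homotopy classes of their almost complex structures.

\begin{thebibliography}{99}

\bibitem{AF} D.~Anderson and W.~Fulton, \emph{Equivariant Cohomology in Algebraic Geometry}, Cambridge Stud. Adv. Math. 210, Cambridge University Press, 2024.

\bibitem{CS} T.~Chang and T.~Skjelbred, The topological Schur lemma and related results, \emph{Ann. of Math.} 100 (1974), 307--321.

\bibitem{FP} M.~Franz and V.~Puppe, Exact sequences for equivariantly formal spaces, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} 33 (2011), 1--10.

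\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, GKM theory and Hamiltonian non-K\"ahler actions in dimension $6$, \emph{Adv. Math.} 368 (2020), arXiv:1903.11684.

\bibitem{GKZCorr} O.~Goertsches, P.~Konstantis and L.~Zoller, The GKM correspondence in dimension $6$, arXiv:2210.01856.

\bibitem{GKZSurvey} O.~Goertsches, P.~Konstantis and L.~Zoller, Low-dimensional GKM theory, arXiv:2210.06234.

\bibitem{GKZSW} O.~Goertsches, P.~Konstantis and L.~Zoller, On the Stiefel--Whitney classes of GKM manifolds, arXiv:2401.00528.

\bibitem{GW} O.~Goertsches and M.~Wiemeler, Positively curved GKM-manifolds, \emph{Int. Math. Res. Not.} (2015), no.~22, 12015--12041.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, \emph{Invent. Math.} 131 (1998), 25--83.

\bibitem{GZ} V.~Guillemin and C.~Zara, 1-skeleta, Betti numbers, and equivariant cohomology, \emph{Duke Math. J.} 107 (2001), 283--349.

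\bibitem{Jupp} P.~E.~Jupp, Classification of certain $6$-manifolds, \emph{Proc. Cambridge Philos. Soc.} 73 (1973), 293--300.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Ann. of Math. Stud. 76, Princeton University Press, 1974.

\bibitem{Tolman} S.~Tolman, Examples of non-K\"ahler Hamiltonian torus actions, \emph{Invent. Math.} 131 (1998), 299--310.

\bibitem{Wall} C.~T.~C.~Wall, Classification problems in differential topology. V. On certain $6$-manifolds, \emph{Invent. Math.} 1 (1966), 355--374.

\bibitem{Woodward} C.~Woodward, Multiplicity-free Hamiltonian actions need not be K\"ahler, \emph{Invent. Math.} 131 (1998), 311--319.

\bibitem{Zoller} L.~Zoller, On integral Chang--Skjelbred computations with disconnected isotropy groups, \emph{Transform. Groups} (2025), arXiv:2407.03052.

\bibitem{Zubr} A.~V.~\v Zubr, Classification of simply-connected topological $6$-manifolds, in: \emph{Topology and Geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 325--339.

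\end{thebibliography}

\end{document}
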